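\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\alg}{\textsc{Alg}}
\newcommand{\opt}{\textsc{Opt}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\title{The Optimal Competitive Ratio of\\ Incremental Fractional Vertex Cover on General Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the incremental vertex cover problem. The edges of a graph arrive in an order that is known in advance, vertex weights may only increase, and after each arrival the weights must form a cover of nearly minimum total weight. Balig\'acs et al.\ showed that the optimal competitive ratio for fractional covers on trees is $3/2$. On general graphs no ratio below $2$ was known, and $2$ is optimal when the order is unknown.

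We determine the optimal ratio for fractional covers on general graphs. It equals
\[
\rho^*=\min_{0<\varphi<\pi/6}\ \frac{2\cos^3\varphi}{\cos 3\varphi+(\frac{\pi}{2}-3\varphi)\sin\varphi}\approx 1.8084 .
\]
The lower bound holds on bipartite graphs, where $\rho^*$ is also the optimal ratio for randomized integral covers.

We also settle the conjecture of Balig\'acs et al.\ that integral covers of forests can achieve ratio $3/2$. It fails on a tree with $17$ vertices, but it holds up to a lower-order term.
\end{abstract}

\section{Introduction and Related Work}

This paper is about maintaining a vertex cover of a graph whose edges arrive one at a time. A fractional vertex cover gives each vertex a weight in $[0,1]$ so that the two ends of each edge have total weight at least $1$. It is integral if all weights are $0$ or $1$. Weight that has been placed can never be taken back. An algorithm is $\rho$-\emph{competitive} if, after every arrival, its total weight is at most $\rho$ times the optimum of the current graph.

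An \emph{online} algorithm has two handicaps: its decisions are irrevocable, and it does not know which edges are coming. An \emph{incremental} algorithm is given the whole sequence in advance, so it has only the first. The incremental ratio therefore measures the price of irrevocability alone, and it bounds what any forecast of the input can achieve.

The online ratios are now known. Taking both ends of every uncovered edge is $2$-competitive. Wang and Wong~\cite{WW} obtained ratio $1.901$ for fractional covers under vertex arrivals, and Lu~\cite{Lu} proved a matching lower bound. For edge arrivals, Tang and Zhang~\cite{TZ} showed that no fractional algorithm beats $2$, even on bipartite graphs. Their proof uses the blueprints of Assadi, Jiang and Xiang~\cite{AJX} to hide an independent set from the algorithm, so it does not apply when the sequence is known. On forests, Balig\'acs et al.~\cite{B+} gave an $11/6$-competitive online algorithm. This was improved to $4-\sqrt5$ by Bienkowski~\cite{Bie} and, independently, to $7/4$ by Bosek et al.~\cite{BGPZ}.

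The incremental fractional problem was introduced in~\cite{B+}, where its ratio on forests is shown to be exactly $3/2$. That algorithm depends on the parent--child structure of a rooted tree. For general graphs, and even for bipartite ones, we know of no earlier upper bound below $2$. The best earlier lower bound we know is $e/(e-1)\approx1.582$. It comes from the ski rental instance~\cite{WW}, which is a single fixed sequence. The standard tool for incremental minimization is doubling~\cite{CKNY,LNRW}. It loses a factor of $4$, or of $e$ with randomization, and so is of no help here.

We close this gap. Every edge sequence admits increasing fractional covers of competitive ratio $\rho^*\approx1.8084$, they can be computed in polynomial time, and no smaller constant is possible (Theorems~\ref{thm:upper} and~\ref{thm:lower}). Thus knowing the future breaks the barrier of $2$ on all graphs, although most of the online loss remains.

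The proof first removes the graph from the problem. We label each vertex by the set of times at which it belongs to an optimal cover, and we ask for a rule that turns labels into increasing weights. Our rule reads the label backwards in time, and gains and loses weight at speeds given by a differential equation. The equation couples the values of a function at $p$ and $1-p$; a coupling of this kind also occurs in the analysis of Wang and Wong~\cite{WW}. For the lower bound we draw a label from a random zigzag walk built from the same function. The walk makes every rule pay essentially as much as ours. Vertices indexed by strings, with edges determined by prefixes, also appear in~\cite{AJX,TZ}, though we use no result from those papers.

Finally, we consider integral covers. Balig\'acs et al.~\cite{B+} conjectured that ratio $3/2$ is attainable on forests, and they checked this for up to $10$ vertices. We give a tree with $17$ vertices that forces ratio $11/7$ (Proposition~\ref{prop:tree}). On the other hand, we round a variant of their half-integral algorithm to integral covers of size $\frac32\opt+O(\opt^{3/4})$ (Theorem~\ref{thm:forest}).

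\section{Incremental Fractional Vertex Cover}

An \emph{instance} is a graph $G=(V,E)$ with an ordering $e_1,\dots,e_m$ of its edges. Let $G_t=(V,\{e_1,\dots,e_t\})$. A \emph{solution} is a sequence $f_1\le\dots\le f_m$ of functions $V\to[0,1]$ such that $f_t$ is a fractional vertex cover of $G_t$. We write $\alg_t=\sum_v f_t(v)$, and $\opt_t$ is the minimum weight of a fractional vertex cover of $G_t$. On bipartite graphs this equals the minimum size of an integral cover. The solution is $\rho$-competitive if $\alg_t\le\rho\,\opt_t$ for all $t\in[m]=\{1,\dots,m\}$.

Both bounds are proved for the following object.

\begin{definition}[Rule]
A \emph{$\rho$-rule of length $K$} assigns a number $y(X,k)\in[0,1]$ to every $X\subseteq[K]$ and $k\in[K]$ so that
\begin{itemize}
\item[(R1)] $y(X,k)$ is nonincreasing in $k$;
\item[(R2)] $y(X,k)+y(Y,k)\ge1$ whenever $[k]\subseteq X\cup Y$;
\item[(R3)] $\sum_{k}y(X,k)\le\rho|X|$ for every $X$.
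\end{itemize}
\end{definition}

The index $k$ runs against the order of arrival: a larger $k$ stands for an earlier time.

\begin{lemma}\label{lem:red}
\begin{itemize}
\item[(a)] If $\rho$-rules of all lengths exist, then every instance has a $\rho$-competitive solution.
\item[(b)] If every bipartite instance has a $\rho$-competitive solution, then $\rho$-rules of all lengths exist.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Suppose that some instance has no $\rho$-competitive solution. Its solutions form a polytope. By the minimax theorem, some convex combination of the quantities $\alg_t-\rho\,\opt_t$ is positive on the whole polytope, and by compactness its coefficients can be taken rational. So there are times $t_1\ge\dots\ge t_K$, with repetitions allowed, such that every solution satisfies
\begin{equation}\label{eq:bad}
\sum_k\alg_{t_k}>\rho\sum_k\opt_{t_k}.
\end{equation}

Each $G_{t_k}$ has an optimal cover with weights in $\{0,\frac12,1\}$~\cite{NT}. Let $X_v$ be the set of $k$ for which $v$ has weight at least $\frac12$ in this cover, and let $Y_v$ be the set of $k$ for which it has weight $1$. Then $\sum_v(|X_v|+|Y_v|)=2\sum_k\opt_{t_k}$. Put $f_t\equiv1$ for $t>t_1$. For $t\le t_1$, take the largest $k$ with $t_k\ge t$ and put
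\[
f_t(v)=\tfrac12\bigl(y(X_v,k)+y(Y_v,k)\bigr).
\]
These weights are nondecreasing in $t$ by (R1). An edge $uv$ of $G_t$ is present at times $t_1,\dots,t_k$, so both $X_u\cup Y_v$ and $Y_u\cup X_v$ contain $[k]$. By (R2) the edge is covered. Finally, (R1) gives $f_{t_k}(v)\le\frac12(y(X_v,k)+y(Y_v,k))$ for every $k$. Summing and using (R3) contradicts~\eqref{eq:bad}.

(b) Suppose that there is no $\rho$-rule of length $K$. The functions satisfying (R1) and (R2) form a nonempty polytope. As above, there are integers $n_X\ge0$ such that all these functions satisfy
\begin{equation}\label{eq:bad2}
\sum_X n_X\sum_k y(X,k)>\rho\sum_X n_X|X|.
\end{equation}
After a small perturbation and rescaling, we may assume that all $n_X$ are positive.

Take a bipartite graph with $n_X$ vertices of label $X$ on each side. Its edges arrive in phases $k=K,K-1,\dots,1$. In phase $k$ we reveal all missing edges between vertices on opposite sides whose labels satisfy $[k]\subseteq X\cup Y$. After this phase, the vertices whose labels contain $k$ form a cover.

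Take a $\rho$-competitive solution, and let $y(X,k)$ be the average weight of the $2n_X$ vertices of label $X$ after phase $k$. Then (R1) and (R2) hold, and $\sum_Xn_X\,y(X,k)\le\rho\sum_{X\ni k}n_X$. Summing over $k$ contradicts~\eqref{eq:bad2}.
\end{proof}

Next we define the function that drives both bounds. Let
\[
\rho(\varphi)=\frac{2\cos^3\varphi}{\cos3\varphi+(\frac\pi2-3\varphi)\sin\varphi}\qquad(0\le\varphi<\pi/6).
\]
We have $\rho(0)=2$, $\rho'(0)=-\pi$, and $\rho(\varphi)\to\infty$ as $\varphi\to\pi/6$. Hence the minimum $\rho^*<2$ is attained at an interior point $\varphi^*$, where $\rho'(\varphi^*)=0$. Numerically, $\varphi^*\approx0.1357$. For a function $g$ on $[0,1]$ we write $\bar g(p)=g(1-p)$.

\begin{lemma}\label{lem:ode}
There is a smooth function $\lambda\colon[0,1]\to(0,\infty)$ with $\lambda'<0$ such that
\begin{equation}\label{eq:ode}
\lambda(0)=\rho^*,\qquad-\lambda'=1+R,\quad\text{where }R=\frac{\rho^*-\lambda}{\bar\lambda},
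\end{equation}
and $\lambda+\bar\lambda>\rho^*$. Moreover, there is a smooth function $\psi$ that is positive on $(0,1]$ and satisfies
\begin{equation}\label{eq:psi}
\psi(0)=0,\qquad\psi'=\frac{\psi+R\bar\psi}{\bar\lambda}.
\end{equation}
\end{lemma}

\begin{proof}
Fix any $\varphi\in(0,\pi/6)$. Write $s=\sin\varphi$, $c=\cos\varphi$, $\rho=\rho(\varphi)$ and $\theta_0=\frac\pi2-3\varphi$. Define $\lambda_\varphi$ parametrically, for $|\theta|\le\theta_0$, by
\begin{equation}\label{eq:param}
p=\frac12+\frac{\rho\,(\sin\theta+s\theta)}{4c^3},\qquad
\lambda_\varphi(p)=\frac{\rho\,(1+\sin(\varphi-\theta))}{2c^2}.
\end{equation}
The map $\theta\mapsto p$ has positive derivative, and its range is $[0,1]$ by the definition of $\rho(\varphi)$. Replacing $\theta$ by $-\theta$ replaces $p$ by $1-p$. At $\theta=-\theta_0$ we get $\lambda_\varphi(0)=\rho$. Since $|\varphi-\theta|<\pi/2$, we have $\lambda_\varphi>0$ and
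\[
\lambda_\varphi'=-\frac{2c\cos(\varphi-\theta)}{\cos\theta+s}<0 .
\]
Also $\lambda_\varphi+\bar\lambda_\varphi=\rho(1+s\cos\theta)/c^2>\rho$. The identity
\[
\cos(\varphi-\theta)\,(1+\sin(\varphi+\theta))=(c+\sin\theta)(\cos\theta+s)
\]
gives $-\lambda_\varphi'\bar\lambda_\varphi=\rho\,(1+\frac{\sin\theta}{c})=\rho+\bar\lambda_\varphi-\lambda_\varphi$. In other words,
\begin{equation}\label{eq:family}
\lambda_\varphi(0)=\rho(\varphi),\qquad-\lambda_\varphi'=1+\frac{\rho(\varphi)-\lambda_\varphi}{\bar\lambda_\varphi}.
\end{equation}
We take $\lambda=\lambda_{\varphi^*}$.

By the inverse function theorem, $\lambda_\varphi(p)$ is smooth in $(\varphi,p)$. Let $\psi(p)$ be its derivative in $\varphi$ at $\varphi^*$, with $p$ fixed. Differentiating~\eqref{eq:family} and using $\rho'(\varphi^*)=0$ gives~\eqref{eq:psi}.

It remains to show that $\psi$ is positive. Let $\dot p$ and $\dot\lambda$ be the derivatives in $\varphi$ at $\varphi^*$ of the two right-hand sides in~\eqref{eq:param}, with $\theta$ fixed. Then $\psi=\dot\lambda-\lambda'\dot p$. As $\rho'(\varphi^*)=0$, we have $\dot\lambda>0$, and $\dot p\ge0$ when $\theta\ge0$. Thus $\psi>0$ on $[\frac12,1]$. It follows that $\psi'-\psi/\bar\lambda=R\bar\psi/\bar\lambda>0$ on $(0,\frac12]$. Since $\psi(0)=0$, we get $\psi>0$ there as well.
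\end{proof}

\subsection{A $\rho^*$-competitive algorithm for general graphs}

We split the unit of weight of a vertex into $n$ tokens, which the vertex gains and loses as it reads its label. By (R1), a vertex that holds a token at some step pays for it at all earlier steps too. So a token that is not held builds up a debt, and we make the vertex clear this debt before it gets the token back. Tokens are lost by the mirror image of this procedure, which will ensure (R2).

Let $N_j=\lceil n\lambda(j/n)\rceil$ for $j\in[n]$, where $n$ is large enough that all $N_j\ge2$.

\begin{definition}[Token process]
The state is a vector $z\in(\mathbb Z+\frac12)^n$, initially $z=(\frac12,\dots,\frac12)$. Token $j$ is \emph{held} if $z_j>0$. Each step reads one bit and has two parts.
\begin{enumerate}
\item \emph{Push.} If the bit is $1$, take the smallest token $j$ that is not held and set
\[z_j\gets\min\{z_j+N_j,\ \tfrac12\}.\]
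If the bit is $0$, take the largest token $j$ that is held and set
\[z_j\gets\max\{z_j-N_{n+1-j},\ -\tfrac12\}.\]
If the required token does not exist, do nothing.
\item \emph{Drift.} Set $z_j\gets z_j+\operatorname{sign}(z_j)$ for every $j$.
\end{enumerate}
\end{definition}

The held tokens always form an initial segment of $[n]$. Let $M=n^2$. For $X\subseteq[K]$, we run the process on $K$ blocks of $M$ bits each, followed by infinitely many zeros. Block $k$ consists of ones if $k\in X$ and of zeros otherwise. Since $N_j\ge2$, all tokens are eventually lost. Let $T_j(X)$ be the last step at whose end token $j$ is held, or $0$ if there is no such step. Define
\[
y_n(X,k)=\frac1n\,\bigl|\{j\in[n]:T_j(X)\ge kM\}\bigr|.
\]
We first check correctness.

\begin{lemma}\label{lem:correct}
The function $y_n$ satisfies \textup{(R1)} and \textup{(R2)}.
\end{lemma}

\begin{proof}
Condition (R1) is immediate. Let $P_1$ and $P_0$ be the two push maps, and define the mirror image of a state by $z^*_j=-z_{n+1-j}$. Mirroring reverses the coordinatewise order, commutes with the drift, and satisfies $(P_1z)^*=P_0(z^*)$. The drift preserves the order.

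We claim that $P_1$ preserves the order too. Let $z\ge z'$. As $P_1z\ge z$, only the token $j$ pushed in $z'$ needs to be checked. If $j$ is held in $z$, then $z_j\ge\frac12\ge(P_1z')_j$. Otherwise $j$ is also the smallest token not held in $z$, and the same monotone update is applied to $z_j$ and $z_j'$. This proves the claim. By mirroring, $P_0$ preserves the order as well. Together with $P_1z\ge z\ge P_0z$, this shows that a step is monotone in both the state and the bit.

Now let $[k]\subseteq X\cup Y$, and let $z(X)$ and $z(Y)$ be the states of the two runs. The state $z(Y)^*$ evolves as the process does on the complemented bits of $Y$. During the first $kM$ steps these bits are at most the bits of $X$. Initially $z(X)\ge z(Y)^*$, so this still holds after step $kM$. At that moment, for every $j$, the run of $X$ holds token $j$ or the run of $Y$ holds token $n+1-j$. This gives (R2).
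\end{proof}

We now bound the cost. The constants hidden in $O(\cdot)$ are absolute.

\begin{lemma}\label{lem:cost}
For every $X\subseteq[K]$ we have $\sum_ky_n(X,k)\le\rho^*|X|+O(K/n)$.
\end{lemma}

\begin{proof}
Let $H_j$ be the number of steps at whose end token $j$ is held. Let $U_j$ and $D_j$ be the numbers of steps in which it is pushed up and down, respectively. Let $U_{n+1}$ count the ones that are read while all tokens are held. Then $\sum_{j=1}^{n+1}U_j=M|X|$.

A token is gained at most once in each run of ones. So it is gained at most $K$ times and is held during at most $K+1$ periods. We claim that
\begin{align}
T_j&\le H_j+N_jU_j,\label{eq:T}\\
D_j&\le H_j/N_{n+1-j}+K+1,\label{eq:D}\\
H_j&\le\sum_{i=j+1}^{n+1}U_i+\sum_{i=j}^nD_i+K.\label{eq:H}
\end{align}
For~\eqref{eq:T}, consider a period in which $j$ is not held and after which it is regained. The counter $z_j$ starts at $-\frac12$, drifts down by $1$ per step, and is brought to $\frac12$ by pushes of size at most $N_j$. So these periods have total length at most $N_jU_j$.

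For~\eqref{eq:D}, consider a period in which $j$ is held. The counter starts at $\frac12$ and drifts up by $1$ per step. Every downward push except the last subtracts exactly $N_{n+1-j}$ and leaves $z_j\ge\frac12$.

For~\eqref{eq:H}, consider a step at whose end $j$ is held. It either gains $j$, or is counted by some $U_i$ with $i>j$, or is counted by some $D_i$ with $i\ge j$.

Put $\Gamma_j=\rho^*-\lambda(j/n)$, so that $0=\Gamma_0<\dots<\Gamma_n<\rho^*$. Multiply~\eqref{eq:H} by $\Gamma_j-\Gamma_{j-1}$, sum over $j$, and apply~\eqref{eq:D}. This gives
\[
\sum_{j=1}^n(\Gamma_j-\Gamma_{j-1})H_j\le\sum_{i=1}^{n+1}\Gamma_{i-1}U_i+\sum_{i=1}^n\frac{\Gamma_i}{N_{n+1-i}}H_i+O(nK).
\]
Since $\lambda$ is smooth and bounded away from zero, equation~\eqref{eq:ode} yields
\[
\Gamma_j-\Gamma_{j-1}-\frac{\Gamma_j}{N_{n+1-j}}=\frac{-\lambda'(j/n)-R(j/n)}{n}+O(n^{-2})=\frac1n+O(n^{-2}).
\]
Hence $\frac1n\sum_jH_j\le\sum_{i=1}^{n+1}(\Gamma_{i-1}+O(1/n))U_i+O(nK)$. We have $\Gamma_{i-1}+N_i/n\le\rho^*+1/n$ for $i\le n$, and $\Gamma_n<\rho^*$. So~\eqref{eq:T} gives
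\[
\frac1n\sum_jT_j\le\bigl(\rho^*+O(1/n)\bigr)M|X|+O(nK).
\]
The lemma follows from $\sum_ky_n(X,k)\le\frac1{nM}\sum_jT_j$ and $M=n^2$.
\end{proof}

\begin{theorem}\label{thm:upper}
Incremental fractional vertex cover on general graphs has a $\rho^*$-competitive polynomial-time algorithm.
\end{theorem}

\begin{proof}
Fix $K$. By Lemmas~\ref{lem:correct} and~\ref{lem:cost}, any limit point of the sequence $(y_n)$ is a $\rho^*$-rule of length $K$. By Lemma~\ref{lem:red}(a), every instance has a $\rho^*$-competitive solution. Once the values $\opt_t$ have been computed, finding a solution of minimum competitive ratio is a linear program of polynomial size.
\end{proof}

\subsection{A lower bound of $\rho^*$ on bipartite graphs}

We now show that the constant in Theorem~\ref{thm:upper} cannot be improved.

\begin{theorem}\label{thm:lower}
For every $\rho<\rho^*$ there is a bipartite instance of incremental fractional vertex cover that has no $\rho$-competitive solution.
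\end{theorem}

By Lemma~\ref{lem:red}(b), it suffices to find a random label on which every rule is expensive. We construct it as a subset of the real line and discretize it at the end.

Put $S=\bar R=(\rho^*-\bar\lambda)/\lambda$ and $\Delta=1-RS$. Since $\lambda+\bar\lambda>\rho^*$, we have $0\le R,S<1$, and so $\Delta>0$ on $[0,1]$. From~\eqref{eq:ode} we obtain
\begin{equation}\label{eq:RS}
(\bar\lambda)'=1+S,\qquad R'=\Delta/\bar\lambda,\qquad S'=-\Delta/\lambda,\qquad R(0)=S(1)=0.
\end{equation}

\begin{definition}[Zigzag]
A particle moves in $[0,1]$ at unit speed. It starts at $0$, moving up. At position $p$ it reverses direction at rate $r(p)$ when moving up and at rate $\bar r(p)$ when moving down, where
\[
r=\frac{1+R}{\lambda(1+S)},\qquad\bar r=\frac{1+S}{\bar\lambda(1+R)}.
\]
It stops when it reaches $1$ or returns to $0$.
\end{definition}

We index the moments of the zigzag by the distance $\ell\in[0,L]$ traveled so far. The rates are bounded, so $L$ has an exponential tail and the number $\nu$ of reversals has finite mean. Position and direction together form a piecewise deterministic Markov process; see~\cite{Dav} for the standard facts about such processes that we use.

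\begin{observation}\label{obs:hit}
A particle at $p$ that is moving up, respectively down, ends at $1$ with probability
\[
h_\up=\frac1{1+S},\qquad h_\dn=\frac R{1+R}.
\]
It never returns to $p$ with probability $e_\up=\Delta/(1+S)$, respectively $e_\dn=\Delta/(1+R)$. In particular,
\begin{equation}\label{eq:balance}
r\,e_\dn=e_\up/\lambda\qquad\text{and}\qquad\bar r\,e_\up=e_\dn/\bar\lambda.
\end{equation}
\end{observation}

\begin{proof}
We have $h_\up-h_\dn=\Delta/((1+R)(1+S))$. So~\eqref{eq:RS} gives $h_\up'=r(h_\up-h_\dn)$ and $h_\dn'=\bar r(h_\up-h_\dn)$. This says that $h$, evaluated along the zigzag, is a bounded martingale. As $h_\up(1)=1$ and $h_\dn(0)=0$, it is the probability of ending at $1$.

A particle moving down at $p$ can end at $1$ only by first returning to $p$ while moving up. Hence $h_\dn=(1-e_\dn)h_\up$, which gives $e_\dn$. The formula for $e_\up$ is symmetric.
\end{proof}

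We equip the zigzag with a \emph{clock} $w(\ell)$, which depends on a parameter $\sigma\in(0,1)$. The \emph{debt} $d(\ell)$ is the clock time elapsed since the previous visit to the current position. On a first visit we set $d(\ell)=w(\ell)$. The clock is defined by
\begin{equation}\label{eq:clock}
w(0)=1,\qquad
w'(\ell)=\begin{cases}\sigma\,d(\ell)/\lambda(p)&\text{when moving up at }p,\\
\sigma\,d(\ell)/\bar\lambda(p)&\text{when moving down at }p.\end{cases}
\end{equation}
This imitates the time that the token process needs to gain or lose a token.

For a fixed zigzag, \eqref{eq:clock} is a linear Volterra equation for $w'$ with a bounded nonnegative kernel. It therefore has a unique solution, given by a power series in $\sigma$ with nonnegative coefficients. The values $w(\ell)$ and $d(\ell)$ depend only on the zigzag before $\ell$. By induction over the monotone pieces of the zigzag, $w$ is strictly increasing.

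Let $X$ consist of $(0,1]$ and all clock times $w(\ell)$ such that the particle moves up just before $\ell$. Let $Y$ consist of $(0,1]$ and the corresponding clock times for downward motion. Then $X\cup Y=(0,w(L)]$. Our random label is
\[
Z=\begin{cases}X&\text{if the zigzag ends at }0,\\ Y&\text{if it ends at }1.\end{cases}
\]
We write $|Z|$ for its length. We will compare $\E|Z|$ with
\[
\Lambda=\E\int_0^Le(\ell)\,w'(\ell)\,d\ell,
\]
where $e(\ell)$ is $e_\up(p)$ or $e_\dn(p)$, according to the position and direction at moment $\ell$.

\begin{lemma}\label{lem:moments}
For every $\sigma\in(0,1)$ we have $\E\,w(L)<\infty$ and $\rho^*\,\E|Z|\le\Lambda/\sigma+3$. Moreover, $\Lambda\to\infty$ as $\sigma\to1$.
\end{lemma}

\begin{proof}
Let $\tau_\up(p)$ be the expected sum of $w'$ over all upward passages through $p$. This is the density of the expected clock time spent moving up at $p$. Define $\tau_\dn(p)$ in the same way, and put
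\begin{align*}
a(p)&=\E\bigl[(1+\text{clock time spent below }p)\cdot\mathbf 1\{\text{the zigzag ends at }1\}\bigr],\\
b(p)&=\E\bigl[(\text{clock time spent above }p)\cdot\mathbf 1\{\text{the zigzag ends at }0\}\bigr].
\end{align*}
Until finiteness is proved, these quantities take values in $[0,\infty]$.

\emph{A linear system.} If the zigzag ends at $1$, the debts at its upward passages through $p$ sum to $1$ plus the clock time spent below $p$. If it ends at $0$, the debts at its downward passages sum to the clock time spent above $p$. The strong Markov property at these passages and~\eqref{eq:clock} give $\sigma a=h_\up\lambda\tau_\up$ and $\sigma b=(1-h_\dn)\bar\lambda\tau_\dn$. That is,
\begin{equation}\label{eq:tau}
\tau_\up=\sigma(1+S)\,a/\lambda,\qquad\tau_\dn=\sigma(1+R)\,b/\bar\lambda.
\end{equation}
Let $a_0=h_\up(0)\in(0,1]$. The Markov property also gives
\[
a(p)=a_0+\int_0^p(h_\up\tau_\up+h_\dn\tau_\dn),\qquad
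b(p)=\int_p^1\bigl((1-h_\up)\tau_\up+(1-h_\dn)\tau_\dn\bigr).
\]
Substituting~\eqref{eq:tau}, we get
\begin{equation}\label{eq:system}
(a,b)=(a_0,0)+\sigma\K(a,b),
\end{equation}
where $\K$ is the positive linear operator
\[
\K(a,b)(p)=\left(\int_0^p\Bigl(\frac a\lambda+\frac{Rb}{\bar\lambda}\Bigr),\ \int_p^1\Bigl(\frac{Sa}\lambda+\frac b{\bar\lambda}\Bigr)\right).
\]
All quantities here are power series in $\sigma$ with nonnegative coefficients, and the computation is valid for each coefficient separately. Hence $(a,b)=\sum_{i\ge0}\sigma^i\K^i(a_0,0)$. From~\eqref{eq:tau} we also obtain
\begin{align}
\Lambda&=\int_0^1(e_\up\tau_\up+e_\dn\tau_\dn)=\sigma\int_0^1\Delta\Bigl(\frac a\lambda+\frac b{\bar\lambda}\Bigr),\label{eq:Lambda}\\
\E|Z|-1&=\int_0^1\bigl((1-h_\up)\tau_\up+h_\dn\tau_\dn\bigr)=\sigma\int_0^1\Bigl(\frac{Sa}\lambda+\frac{Rb}{\bar\lambda}\Bigr).\label{eq:Z}
\end{align}

\emph{Finiteness.} Let $J(p)=\exp\int_0^p(1/\lambda-1/\bar\lambda)$, and put $A=J\psi$ and $B=J\bar\psi$. By~\eqref{eq:psi},
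\[
A'=A/\lambda+RB/\bar\lambda,\qquad -B'=SA/\lambda+B/\bar\lambda,\qquad A(0)=B(1)=0.
\]
Thus $\K(A,B)=(A,B)$. For $\eta>0$ let $F=(A+\eta,B+\eta)$. For an absolute constant $C$, the two components of $F-\sigma\K F$ are at least
\[
(1-\sigma)A(p)+\eta(1-Cp)\qquad\text{and}\qquad(1-\sigma)B(p)+\eta(1-C(1-p)).
\]
We know that $A>0$ on $(0,1]$ and $B>0$ on $[0,1)$. So, for small $\eta$, both expressions are bounded below by a positive constant. A multiple $\hat F$ of $F$ then satisfies $\hat F\ge(a_0,0)+\sigma\K\hat F$, and by induction it bounds all partial sums of the series for $(a,b)$. Hence $a$ and $b$ are bounded, and by~\eqref{eq:system} they are continuously differentiable. In particular, $\E\,w(L)=1+\int_0^1(\tau_\up+\tau_\dn)$ is finite.

\emph{Divergence.} The quantity $\Lambda$ increases with $\sigma$. Suppose that it stays bounded as $\sigma\to1$. By~\eqref{eq:Lambda} and monotone convergence, \eqref{eq:system} has an integrable solution for $\sigma=1$, which is then continuously differentiable. For this solution,
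\[
(\psi b-\bar\psi a)'
=\frac{\psi+R\bar\psi}{\bar\lambda}\,b-\psi\Bigl(\frac{Sa}\lambda+\frac b{\bar\lambda}\Bigr)
+\frac{\bar\psi+S\psi}{\lambda}\,a-\bar\psi\Bigl(\frac a\lambda+\frac{Rb}{\bar\lambda}\Bigr)=0 .
\]
But $\psi b-\bar\psi a$ equals $-\psi(1)a_0<0$ at $p=0$ and vanishes at $p=1$, a contradiction.

\emph{The inequality.} Let $\mu(p)=1-p-(p+\lambda)S$. Using $\lambda S=\rho^*-\bar\lambda$ and~\eqref{eq:RS}, we find
\[
\mu(1)=0,\qquad\lambda\mu'=p\Delta,\qquad\mu+S\bar\mu=(1-p)\Delta-\rho^*S.
\]
These identities, their mirror images and~\eqref{eq:system} give
\begin{align*}
(\mu a-\bar\mu b)'
&=\frac a\lambda\Bigl(p\Delta+\sigma(1-p)\Delta-\sigma\rho^*S\Bigr)
+\frac b{\bar\lambda}\Bigl((1-p)\Delta+\sigma p\Delta-\sigma\rho^*R\Bigr)\\
&\le\Delta\Bigl(\frac a\lambda+\frac b{\bar\lambda}\Bigr)-\sigma\rho^*\Bigl(\frac{Sa}\lambda+\frac{Rb}{\bar\lambda}\Bigr).
\end{align*}
Since $\mu(1)=b(1)=0$, the left side integrates to $-\mu(0)a_0\ge-1$. By~\eqref{eq:Lambda} and~\eqref{eq:Z}, the right side integrates to $\Lambda/\sigma-\rho^*(\E|Z|-1)$. As $\rho^*<2$, the inequality follows.
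\end{proof}

The next lemma shows that every rule pays at least $\Lambda$. The reason is~\eqref{eq:balance}: at each moment, weight given to $X$ and weight given to $Y$ are charged the same expected amount, up to the factor $\sigma$.

\begin{lemma}\label{lem:charge}
If $\rho$-rules of all lengths exist, then $\Lambda\le\rho\,\E|Z|$ for every $\sigma\in(0,1)$.
\end{lemma}

\begin{proof}
Fix $\delta>0$ and a $\rho$-rule $y$ of length $K$. For $W\subseteq(0,\infty)$, let $\langle W\rangle$ be the set of $k\in[K]$ such that $W$ meets the cell $((k-1)\delta,k\delta]$. At a moment $\ell$ with $k=\lceil w(\ell)/\delta\rceil\le K$, put
\[
g(\ell)=\min\bigl\{y(X',k):\ \langle X\cap(0,w(\ell)]\rangle\subseteq X'\subseteq[K]\bigr\}.
\]
At all other moments put $g(\ell)=0$. The value $g(\ell)\in[0,1]$ depends only on the zigzag before $\ell$. Each of the first $k$ cells meets $(0,w(\ell)]$, so every $X'$ in the minimum satisfies $[k]\subseteq X'\cup\langle Y\rangle$. By the definition of $g$ and (R2),
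\begin{equation}\label{eq:g}
y(\langle X\rangle,k)\ge g(\ell)\qquad\text{and}\qquad y(\langle Y\rangle,k)\ge1-g(\ell).
\end{equation}

Let $g_Z=g$ if the zigzag ends at $0$, and $g_Z=1-g$ if it ends at $1$. Call a moment \emph{final} if the particle never visits its current position again. Define
\[
\Phi=\int_{\ell\text{ final}}g_Z(\ell)\,w'(\ell)\,d\ell\ +\sum_{\text{final reversals }\ell}g_Z(\ell)\,d(\ell).
\]

We first bound $\Phi$ from above. For a final reversal $\ell$ at position $p$, consider the clock interval $(w(\ell)-d(\ell),w(\ell))$. If the zigzag ends at $0$, then this reversal is a peak. At all moments with clock time in the interval the particle is below $p$, and afterwards it descends from $p$ to $0$. So the interval contains the clock time of no final moment. The same holds by symmetry if the zigzag ends at $1$. Consequently these intervals are disjoint from each other and from the clock times counted in the integral. In particular, $\Phi\le w(L)$.

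Suppose that $w(L)\le K\delta$. The function $x\mapsto y(\langle Z\rangle,\lceil x/\delta\rceil)$ is nonincreasing by (R1), and it is at least $g_Z(\ell)$ at $x=w(\ell)$ by~\eqref{eq:g}. By the disjointness just shown, its integral over $(0,K\delta]$ is at least $\Phi$. The set $Z$ is a union of at most $\nu+2$ intervals, so (R3) gives
\[
\Phi\le\rho\,\delta\,|\langle Z\rangle|\le\rho\bigl(|Z|+2\delta(\nu+2)\bigr).
\]
Therefore
\begin{equation}\label{eq:Phi}
\E\Phi\le\rho\,\E|Z|+2\rho\delta(\E\nu+2)+\E\bigl[w(L)\,\mathbf 1\{w(L)>K\delta\}\bigr].
\end{equation}

We now bound $\E\Phi$ from below. As $g$ and $d$ depend only on the past, we can use the Markov property and replace the sum over reversals by an integral against the reversal rate. Condition on the past at a moment when the particle is moving up at $p$. There are two contributions.
\begin{itemize}
\item The moment is final with probability $e_\up$. The zigzag then ends at $1$, and the integrand is $(1-g)w'$.
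\item A reversal occurs at rate $r$ and is final with probability $e_\dn$. The zigzag then ends at $0$, and the summand is $gd$.
\end{itemize}
By~\eqref{eq:balance} and~\eqref{eq:clock}, the expected contribution per unit distance is
\[
e_\up(1-g)w'+r\,e_\dn\,g\,d=e_\up\bigl((1-g)w'+g\,w'/\sigma\bigr)\ge e_\up w'.
\]
When the particle is moving down, the contribution is likewise $e_\dn\,g\,w'+\bar r\,e_\up(1-g)\,d\ge e_\dn w'$. Hence $\E\Phi\ge\Lambda$.

Finally, let $K\to\infty$ and then $\delta\to0$ in~\eqref{eq:Phi}. The error terms vanish because $\E\,w(L)$ and $\E\nu$ are finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that every bipartite instance has a $\rho$-competitive solution. By Lemmas~\ref{lem:red}(b), \ref{lem:moments} and~\ref{lem:charge}, for every $\sigma\in(0,1)$ we have
\[
\rho^*\Lambda\le\rho\,\rho^*\,\E|Z|\le\rho\,(\Lambda/\sigma+3).
\]
Divide by $\Lambda$ and let $\sigma\to1$. Since $\Lambda\to\infty$, we get $\rho^*\le\rho$.
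\end{proof}

\begin{remark}
Theorem~\ref{thm:upper} also holds when the vertices have nonnegative costs. Half-integral optima still exist, and (R3) is applied to each vertex separately. Theorem~\ref{thm:lower} also holds when an additive constant is allowed: reveal many disjoint copies of a hard instance in parallel and average over them.
\end{remark}

\section{Incremental Integral Vertex Cover}

An integral solution is a chain $C_1\subseteq\dots\subseteq C_m$ in which $C_t$ is a vertex cover of $G_t$. For a randomized algorithm we put $\alg_t=\E|C_t|$. On bipartite graphs, standard threshold rounding transfers our result to this setting.

\begin{corollary}
The optimal competitive ratio of randomized incremental integral vertex cover on bipartite graphs is $\rho^*$.
\end{corollary}

\begin{proof}
Take the solution of Theorem~\ref{thm:upper} and draw $\xi\in[0,1]$ uniformly. Let $C_t$ contain the left vertices with $f_t(v)\ge\xi$ and the right vertices with $f_t(v)\ge1-\xi$. This is a chain of covers with $\Pr[v\in C_t]=f_t(v)$. Conversely, for any randomized algorithm these probabilities form a fractional solution, so Theorem~\ref{thm:lower} applies.
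\end{proof}

The rest of this section concerns deterministic solutions on forests.

\subsection{A lower bound of $11/7$ on trees}

The following example disproves the conjecture of~\cite{B+} that forests admit a $3/2$-competitive integral algorithm.

\begin{proposition}\label{prop:tree}
There is an instance on a tree with $17$ vertices for which every integral solution has competitive ratio at least $11/7$.
\end{proposition}

\begin{proof}
The edges arrive in five phases. A pendant edge joins the named vertex to a new leaf. The last column gives a vertex cover of the tree at the end of the phase.
\begin{center}
\begin{tabular}{cll}
phase & new edges & a cover\\ \hline
1 & $rb_1,\ rb_2$ & $r$\\
2 & $b_1u_1,\ b_1x_1,\ b_2u_2,\ b_2x_2$ & $b_1,b_2$\\
3 & $u_1p_1,\ p_1q_1$ & $b_1,b_2,p_1$\\
4 & $u_2p_2,\ p_2q_2$, pendant edges at $u_1,q_1$ & $b_1,b_2,u_1,q_1,p_2$\\
5 & pendant edges at $u_2,q_2,x_1,x_2$ & $r,u_1,u_2,x_1,x_2,q_1,q_2$
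\end{tabular}
\end{center}
These covers have sizes $1,2,3,5,7$. So a solution of ratio below $11/7$ has at most $1,3,4,7,10$ vertices after the respective phases.

After phase 1 the solution must be $\{r\}$. Phase 2 brings two disjoint uncovered paths with two edges each, so exactly $b_1$ and $b_2$ are added. In phase 3 exactly $p_1$ is added. Phase 4 brings two uncovered edges and the uncovered path $u_2p_2q_2$, all pairwise disjoint. Exactly one vertex is added for each of them, and for the path it must be $p_2$.

The solution now has $7$ vertices, and none of them lies on an edge of phase 5. These four edges are disjoint, so the final cover has at least $11$ vertices, a contradiction.
\end{proof}

\subsection{An asymptotically $1.5$-competitive integral solution on forests}

The conjecture does hold up to a lower-order term. The factor $3/2$ below is optimal by the fractional lower bound of~\cite{B+}, applied to many disjoint copies.

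\begin{theorem}\label{thm:forest}
Every instance on a forest has an integral solution with $|C_t|\le\frac32\opt_t+O(\opt_t^{3/4})$ for all $t$.
\end{theorem}

\begin{proof}
We start from a slight variant of the half-integral algorithm \textsc{TwoChildRule} of~\cite{B+}, and we repeat their charging argument for this variant. Root every tree of the final forest. A vertex gets a child when the edge to that child arrives. Call the edge from $p$ to its child $c$ \emph{split} if $c$ is the first child of $p$, and $c$ gets a child of its own at a time when $p$ does not yet have two children. When a split edge arrives, raise both of its ends to weight at least $\frac12$. When any other edge arrives, raise the parent to weight $1$. Let $f_t$ be the resulting covers.

We claim that $\sum_vf_t(v)\le\frac32\opt_t$. Give a budget of $\frac32$ to each vertex $v$ of a minimum cover $C^*$ of $G_t$. It keeps $f_t(v)$ and passes $\frac12$ to its parent. The remaining $1-f_t(v)$ goes to its first child, or to its parent if it has no child at time $t$. All neighbors of a vertex $u\notin C^*$ lie in $C^*$, and we check that $u$ receives at least $f_t(u)$.
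\begin{itemize}
\item If $u$ has at least two children, it receives at least $1$.
\item If $u$ has exactly one child $c$, it receives at least $\frac12$. If $f_t(u)=1$, then $uc$ is not split. So $c$ has no child and has weight $0$, and it passes a further $1$ to $u$.
\item If $u$ has no child and $f_t(u)>0$, then the edge to its parent $p$ is split and $u$ is still the only child of $p$. So $f_t(u)=f_t(p)=\frac12$, and $p$ passes $\frac12$ to $u$.
\end{itemize}
This proves the claim.

We now round. Put $n_t=2\sum_vf_t(v)\le3\opt_t$. The split edges form vertex-disjoint paths. Number them in order of arrival. Their child ends are distinct, so those present at time $t$ have numbers at most $n_t$. Let \emph{class} $j\ge0$ consist of the split edges with numbers in $[8^j,8^{j+1})$. Along each path, and for each $j$, \emph{mark} every $2^j$-th edge of class $j$. At time $t$ there are $O(n_t^{2/3})$ marked edges present.

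Deleting all marked edges cuts the paths into \emph{pieces}. A piece contains fewer than $2^j$ edges of class $j$ and touches at most two marked edges. Every vertex of weight $\frac12$ lies on a split edge that has arrived. Hence each piece has $O(n_t^{1/3})$ vertices of weight $\frac12$ at time $t$.

For each piece, choose one of its two color classes uniformly and independently. Let $C_t$ consist of the vertices of weight $1$, the chosen vertices of weight $\frac12$, and the parent ends of the marked edges that have arrived. This is a chain of vertex covers.

There are at most $n_t$ vertices of weight $\frac12$ at time $t$, and in expectation half of them are chosen. The number of chosen ones is a sum of independent variables, one for each piece, whose squared ranges add up to $O(n_t^{4/3})$. By Hoeffding's inequality, it exceeds its mean by more than $\kappa n_t^{3/4}$ with probability at most $\exp(-\Omega(\kappa^2n_t^{1/6}))$.

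Since weights only increase, the positive integer $n_t$ determines $f_t$. So a union bound needs only one event for each value of $n_t$, and for a large absolute constant $\kappa$ the probabilities sum to less than $1$. Hence some choice of color classes satisfies $|C_t|\le n_t/2+O(n_t^{3/4})$ for all $t$.
\end{proof}

\begin{remark}
Two questions about integral covers remain open. We do not know whether the error term in Theorem~\ref{thm:forest} can be replaced by a constant. Nor do we determine the optimal randomized ratio on non-bipartite graphs, measured against the integral optimum; it lies between $\rho^*$ and $2$.
\end{remark}

\end{document}
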